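# A short proof of the lifted Baxter summation identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** McPhail-Snyder recently lifted Baxter's cyclic ${}_1\psi_1$ summation to an identity of meromorphic functions with no phase ambiguity. We prove his theorem in about a page. With one parameter fixed, the quotient of the two sides is a holomorphic function on the Riemann sphere, and at one point the identity is the finite geometric series. The proof uses three standard properties of Faddeev's quantum dilogarithm, which we also derive from the definition.

## 1. The theorem

Let $N\ge1$ be an integer and write $\omega^x=e^{2\pi ix/N}$ for $x\in\mathbb C$. For $-1<\operatorname{Re}z<N$ put

$$
f_z(w)=\frac{e^{(2z-N+1)w/N}}{4w\sinh w\,\sinh(w/N)},\qquad
I(z)=\int_{\mathbb R+\pi i/2}f_z(w)\,dw,\qquad
\varphi(z)=e^{I(z)-I(0)}.
$$

The integrand decays exponentially as $\operatorname{Re}w\to\pm\infty$, and its poles lie in $\pi i\mathbb Z$. By Cauchy's theorem, $\varphi$ is therefore the normalized quantum dilogarithm of [1], where the contour is the real line indented above $0$. It extends meromorphically to $\mathbb C$ (Section 3).

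For $(\alpha,\beta,\gamma)\in\mathbb C^3$ write

$$
a=e^{2\pi i\alpha},\qquad b=e^{2\pi i\beta},\qquad c=e^{2\pi i\gamma},\qquad \delta=\beta-\alpha .
$$

**Theorem** (McPhail-Snyder [1, Theorem 1.1], for $N\ge2$). *Let $X\subset\mathbb C^3$ be the surface $1-a=c(1-b)$. The expressions*

$$
\Psi=\sum_{k=0}^{N-1}\frac{\varphi(\alpha+k)}{\varphi(\beta+k)}\,\omega^{k\gamma},
$$

$$
A=N\omega^{(N-1-\beta)\gamma}\,\frac{\varphi(-\gamma)\,\varphi(N-1-\delta)}{\varphi(N-1-\gamma-\delta)},
\qquad
B=\omega^{-\alpha\gamma}\,\frac{\varphi(\gamma+\delta)}{\varphi(\gamma+N-1)\,\varphi(\delta)}
$$

*are meromorphic functions on $X$, and $\Psi=A=B$.*

## 2. Previous proofs and what is new

**The identity up to a root of unity.** The cyclic summation goes back to Baxter [2]. Au-Yang and Perk [3, §9] outline a proof by factoring a circulant determinant, and Kashaev, Mangazeev and Stroganov [4] give a related proof. Faddeev and Kashaev [5] interpret the identity as an operator pentagon relation. Garoufalidis and Zagier [6] derive it from the radial asymptotics of Ramanujan's ${}_1\psi_1$ sum. These versions use the multivalued cyclic dilogarithm or its $N$th power. The phase must then be tracked across branch cuts or on a covering space [7, 8].

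**The exact identity.** The only earlier proof of the Theorem that I know is the one in [1]. It has five stages:

1. Construct a mutation operator $\mathsf K$ between quantum torus modules, and show by Schur's lemma that $\mathsf K^5$ is a scalar.
2. Compute $\det\mathsf K^5$, using the Garoufalidis–Kashaev formula [9] for $\varphi$ in terms of the cyclic and classical dilogarithms.
3. Use the lifted classical five-term relation to show that the scalar is constant.
4. Evaluate the constant as a limit of a fourfold sum.
5. Degenerate the resulting matrix identity to two Fourier formulas, and substitute these back into it.

Starting from Baxter's identity instead would still call for the Garoufalidis–Kashaev formula, the classical five-term relation and a determination of the phase. Another natural route is to apply the residue method of [9] to the integral Ramanujan formula [10]. That moves the work into the integral formula, whose usual proof needs a $q$-series summation theorem and continuation in the quantum parameter.

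**What is new.** The contribution of this note is a direct proof that uses none of those ingredients. We fix $\gamma$ and show that $\Psi/B$ is a single-valued holomorphic function of $a$ on a sphere with four punctures. Each puncture is removable by a termwise limit, so Liouville's theorem finishes the proof. No $N$th power is taken, so there is no phase to recover. The two Fourier formulas and the classical five-term relation, which are inputs to the proof in [1], become consequences (Section 5).

The shift relations in Step 1 below are classical; see [4] and [3, §9.1]. The strategy of showing that a quotient is periodic and bounded is that of Wielandt's characterization of the gamma function [11].

## 3. Three properties of $\varphi$

The following facts are standard [10]. We include the usual proofs (compare [1, §2.2]), so that nothing beyond elementary complex analysis is assumed. Put $Q(z)=\tfrac12z(N-1-z)$, and note that

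$$
Q(x+y)=Q(x)+Q(y)-xy,\qquad Q(x)-Q(-x)=(N-1)x. \tag{1}
$$

**Lemma.**

**(a)** *The function $\varphi$ extends meromorphically to $\mathbb C$ and satisfies*

$$\varphi(z-1)=(1-\omega^z)\,\varphi(z).$$

*It is finite and nonzero at every non-integer and at $0,1,\dots,N-1$.*

**(b)** *As $\operatorname{Im}z\to+\infty$ with $\operatorname{Re}z$ bounded, $\varphi(z)\to\kappa:=e^{-I(0)}\ne0$.*

**(c)** *We have $\varphi(z)\,\varphi(N-1-z)=\omega^{Q(z)}/N$.*

*Proof.* (a) For $0<\operatorname{Re}z<N$ and $\operatorname{Im}z>0$,

$$
I(z)-I(z-1)=\int_{\mathbb R+\pi i/2}\frac{e^{(2z/N-1)w}}{2w\sinh w}\,dw
=\sum_{m\ge1}\frac{\omega^{mz}}m=-\log(1-\omega^z). \tag{2}
$$

For the middle equality, move the contour up to $\operatorname{Im}w=\pi(M+\frac12)$ and collect the residues at $\pi im$ for $1\le m\le M$. On the new contour $|\sinh w|=\cosh(\operatorname{Re}w)$, so the remaining integral is $O(e^{-2\pi M\operatorname{Im}z/N})$ and tends to $0$.

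Exponentiating (2) gives the recurrence, which continues $\varphi$ to $\mathbb C$. In the original strip $\varphi$ has no zeros or poles, and the factor $1-\omega^z$ vanishes only at integers. This gives the last assertion of (a).

(b) On the contour, $|f_z(w)|=e^{-\pi\operatorname{Im}z/N}|f_{\operatorname{Re}z}(w)|$. Hence $I(z)\to0$ uniformly for $|\operatorname{Re}z|\le\frac12$. Since $\omega^z\to0$, the recurrence extends the limit to every vertical strip.

(c) We have $f_{N-1-z}(w)=-f_z(-w)$. Thus $I(z)+I(N-1-z)$ is the integral of $f_z$ along $\mathbb R+\pi i/2$ minus its integral along $\mathbb R-\pi i/2$, and

$$
I(z)+I(N-1-z)=-2\pi i\operatorname*{Res}_{w=0}f_z
=\frac{2\pi i}NQ(z)-\frac{\pi i}6\Bigl(N-3+\frac1N\Bigr). \tag{3}
$$

So $\varphi(z)\varphi(N-1-z)$ is a constant multiple of $\omega^{Q(z)}$. Setting $z=0$ and using (a), the constant is $\varphi(N-1)=\prod_{j=1}^{N-1}(1-\omega^j)^{-1}=1/N$. ∎

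## 4. Proof of the Theorem

The defining equation of $X$ has nonzero derivative in $\alpha$, so $X$ is smooth with local coordinates $(\beta,\gamma)$. The subset $X^\circ$ where $\beta,\gamma\notin\mathbb Z$ is therefore open and dense. On $X$ we have

$$
1-a=c(1-b),\qquad b-a=(c-1)(1-b),\qquad cb-a=c-1. \tag{4}
$$

Hence none of $\alpha,\beta,\gamma,\delta,\gamma+\delta$ is an integer on $X^\circ$. By (a), every value of $\varphi$ in the Theorem is finite and nonzero there. So $\Psi,A,B$ are meromorphic on $X$, and it suffices to prove that they agree on $X^\circ$.

The equality $A=B$ follows at once from (c) and (1):

$$
A/B=\omega^{(N-1-\delta)\gamma+Q(-\gamma)+Q(\delta)-Q(\gamma+\delta)}=1 .
$$

Now **fix $\gamma\notin\mathbb Z$**. A point of $X^\circ$ with this $\gamma$ is given by a number

$$
a\in U=\mathbb C\setminus\{0,\ 1,\ 1-c\},
$$

which determines $b=1-(1-a)/c$, together with choices of the logarithms $\alpha$ and $\beta$. Put $R=\Psi/A=\Psi/B$.

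### Step 1. The quotient $R$ depends only on $a$

Let $t_k=\omega^{k\gamma}\varphi(\alpha+k)/\varphi(\beta+k)$ be the summand of $\Psi$. By (a),

$$t_{k+N}=c\,\frac{1-b}{1-a}\,t_k=t_k.$$

Replacing $(\alpha,\beta)$ by $(\alpha+1,\beta+1)$ turns $t_k$ into $\omega^{-\gamma}t_{k+1}$. It therefore multiplies both $\Psi$ and $B$ by $\omega^{-\gamma}$.

Replacing $(\alpha,\beta)$ by $(\alpha-1,\beta)$ turns $t_k$ into another $N$-periodic sequence $u_k$. By (a),

$$
u_k=(1-\omega^{\alpha+k})\,t_k,\qquad u_{k+1}=\omega^\gamma(1-\omega^{\beta+k+1})\,t_k,
$$

and hence

$$
u_{k+1}-\omega^{\gamma+\delta+1}u_k=\omega^\gamma(1-\omega^{\delta+1})\,t_k .
$$

Summing over a period shows that this replacement multiplies $\Psi$ by

$$
\omega^\gamma\,\frac{1-\omega^{\delta+1}}{1-\omega^{\gamma+\delta+1}} .
$$

By (a), it multiplies $B$ by the same factor.

The shifts $(1,1)$ and $(-1,0)$ generate $\mathbb Z^2$, so $R$ is independent of the logarithms. These can be chosen holomorphically near any point of $U$. Thus $R=R(a)$ is a holomorphic function on $U$.

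### Step 2. The quotient has a finite limit at each puncture

By Step 1, we may choose the logarithms as we like near each puncture.

**As $a\to1$.** Here $b\to1$, so take $\alpha,\beta\to0$. By (a),

$$
\Psi\to\sum_{k=0}^{N-1}\omega^{k\gamma},\qquad
B\to\frac{\varphi(\gamma)}{\varphi(\gamma+N-1)}=\prod_{j=1}^{N-1}(1-\omega^{\gamma+j}).
$$

Both limits equal $(1-c)/(1-\omega^\gamma)\neq0$. So $R\to1$.

**As $a\to0$.** Here $b\to1-1/c\notin\{0,1\}$. Take $\beta\to\beta_0\notin\mathbb Z$ and keep $\operatorname{Re}\alpha$ bounded. The imaginary parts of $\alpha$ and $-\delta$ tend to $+\infty$, so (b) gives

$$
\Psi\to\kappa\sum_{k=0}^{N-1}\frac{\omega^{k\gamma}}{\varphi(\beta_0+k)},\qquad
A\to N\omega^{(N-1-\beta_0)\gamma}\varphi(-\gamma)\ne0. \tag{5}
$$

**As $a\to1-c$.** Here $b\to0$. Take $\alpha\to\alpha_0\notin\mathbb Z$ and keep $\operatorname{Re}\beta$ bounded. The imaginary parts of $\beta$ and $\delta$ tend to $+\infty$, so (b) gives

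$$
\Psi\to\frac1\kappa\sum_{k=0}^{N-1}\varphi(\alpha_0+k)\,\omega^{k\gamma},\qquad
B\to\frac{\omega^{-\alpha_0\gamma}}{\varphi(\gamma+N-1)}\ne0. \tag{6}
$$

**As $a\to\infty$.** Keep $\operatorname{Re}\alpha$ bounded, so that $\alpha=O(\log|a|)$. By (4),

$$e^{2\pi i(\gamma+\delta)}=\frac{cb}{a}=1+\frac{c-1}{a},$$

so we can choose $\beta$ with $\gamma+\delta=O(1/|a|)$. Then $\alpha(\gamma+\delta)\to0$. Also $\operatorname{Re}\beta$ is bounded, and the imaginary parts of $\alpha$ and $\beta$ tend to $-\infty$. Using (c) and (1), and then (b),

$$
\omega^{\alpha\gamma}t_k
=\frac{\varphi(N-1-\beta-k)}{\varphi(N-1-\alpha-k)}\;\omega^{(\alpha+k)(\gamma+\delta)-Q(\delta)}
\longrightarrow\omega^{-Q(-\gamma)} .
$$

Therefore

$$
\omega^{\alpha\gamma}\Psi\to N\omega^{-Q(-\gamma)},\qquad
\omega^{\alpha\gamma}B\to\frac1{\varphi(\gamma+N-1)\,\varphi(-\gamma)}\ne0. \tag{7}
$$

### Step 3. Conclusion

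By Step 2, all four singularities of $R$ are removable. So $R$ is holomorphic on the Riemann sphere, and it is constant by Liouville's theorem. Its value at $a=1$ is $1$. Since $\gamma\notin\mathbb Z$ was arbitrary, $\Psi=A=B$ on $X^\circ$, and hence on $X$. ∎

As a check on the normalization, (c) shows directly that the two limits in (7) are equal.

## 5. Two consequences

Nothing in this section is needed for the Theorem.

**Corollary** ([1, Theorem 1.2]). *If $e^{2\pi i\gamma}=(1-e^{2\pi i\beta})^{-1}$, then*

$$
\sum_{k=0}^{N-1}\frac{\omega^{(\beta+k)\gamma}}{\varphi(\beta+k)}=\frac N\kappa\,\omega^{(N-1)\gamma}\varphi(-\gamma),
\qquad
\sum_{k=0}^{N-1}\varphi(\beta+k)\,\omega^{-(\beta+k)\gamma}=\frac{\kappa}{\varphi(N-1-\gamma)},
$$

*where*

$$
\kappa=N^{-1/2}\exp\Bigl[\frac{\pi i}{12}\Bigl(N-3+\frac1N\Bigr)\Bigr].
$$

*Proof.* The hypothesis forces $\beta,\gamma\notin\mathbb Z$. Since $R=1$, the two limits in (5) agree, and taking $\beta_0=\beta$ gives the first formula. The two limits in (6) also agree. Replacing $(\alpha_0,\gamma)$ there by $(\beta,-\gamma)$ gives the second.

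By continuity, $I(j)-I(j-1)=-\log(1-\omega^j)$ for $j=1,\dots,N-1$, with the principal logarithm as in (2). When we sum over $j$, the imaginary parts cancel under $j\mapsto N-j$, and we get $I(N-1)-I(0)=-\log N$. Together with (3) at $z=0$, this gives

$$2I(0)=\log N-\frac{\pi i}6\Bigl(N-3+\frac1N\Bigr),$$

which is the stated value of $\kappa=e^{-I(0)}$. ∎

**The classical five-term relation.** Take $N=1$ and $\operatorname{Im}z>0$, with $z$ in the defining strip. Moving the contour as in (2) gives

$$
I(z)=\sum_{m\ge1}e^{2\pi imz}\Bigl(\frac zm-\frac1{2\pi im^2}\Bigr),
$$

and (3) gives $I(0)=\pi i/12$. Thus, as is known [9], $\varphi=e^{-L}$, where

$$
L(z)=\frac{\operatorname{Li}_2(e^{2\pi iz})}{2\pi i}+z\log(1-e^{2\pi iz})+\frac{\pi i}{12}.
$$

The sum $\Psi$ now has a single term. With $e^{L}$ continued meromorphically, $\Psi=A$ reads

$$
\exp\bigl(L(\beta)+L(-\gamma)+L(\alpha-\beta)-L(\alpha)-L(\alpha-\beta-\gamma)\bigr)=e^{-2\pi i\beta\gamma}.
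$$

This is the lifted five-term relation in the form given at the end of [1, §2.1].
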